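\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fin}{\hfill$\Box$\bigskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{center}{\bf\large A short proof of multiplicity for elliptic equations\\ with a quadratic gradient term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent{\bf Abstract}. We give a short proof of Sirakov's theorem on multiplicity of solutions, and on the shape of the solution set, for noncoercive equations in nondivergence form with a quadratic gradient term. The earlier proofs rest on a boundary weak Harnack inequality and on V\'azquez's maximum principle. Here the upper bound comes from one Hopf barrier and the classical interior estimates, applied on balls whose radius depends on the height of the solution. The lower bound comes from comparison with a linear function. Examples show how the hypotheses of the original statement have to be understood.}

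\section{Introduction and Main Results}

This note gives a new and complete proof of the main theorem of Sirakov's paper \cite{S2}. The theorem concerns the problem
\be\label{main}
\left\{
\begin{array}{rclcc}
-L_0 u &=& \lambda c(x)u + \langle M(x)\nabla u,\nabla u\rangle + h(x)&\mbox{ in }&\Omega\\
u&=&0&\mbox{ on }&\partial\Omega,
\end{array}\right.
\ee
where $\Omega\subset\R^n$ is a bounded $C^2$ domain of diameter $d$, $\lambda\in\R$, and
$$
L_0u=a_{ij}(x)\partial_{ij}u+b_i(x)\partial_iu .
$$
As in \cite{S2}, all coefficients are bounded, $c\gneqq0$, and $A=(a_{ij})$ is continuous in $\overline\Omega$. The matrices are symmetric, with $\theta I\le A\le\Theta I$ and $-\mu I\le M\le\mu I$ for some positive $\theta,\Theta,\mu$.

We fix $p>n$. Solutions, subsolutions and supersolutions belong to $W^{2,p}(\Omega)$ and to
$$
X=\{w\in C^1(\overline\Omega)\::\:w=0\mbox{ on }\partial\Omega\}.
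$$
The $L^p$-viscosity solutions of \eqref{main} have this regularity, see \cite{N}. We write $v\ll w$ if $w-v$ is interior to the cone of nonnegative functions of $X$.

Non-uniqueness for \eqref{main} was first observed on an example in \cite{S1}. For the Laplacian it was then studied in \cite{JS}, \cite{ACJT}, \cite{So}, \cite{CJ}, by variational and integral methods. The last of these papers describes the solution set when the solution for $\lambda=0$ has a sign. Its Theorems 1.4 and 1.5 give the precise meaning of the first and (after $u\to-u$) the third bifurcation diagram of \cite{S2}.

The extension to general $L_0$ was sketched in \cite{S2}. Nornberg and Sirakov \cite{NS} carried it out when $M$ is uniformly definite in $\Omega$, and also treated fully nonlinear operators, which we do not consider. Their upper bound uses boundary versions of the quantitative strong maximum principle, the weak Harnack inequality and the local maximum principle, established in the separate paper \cite{S3}. Their lower bound uses an extension of V\'azquez's maximum principle \cite{V}. De Coster, Fern\'andez and Jeanjean \cite{CFJ} allowed the gradient term to change sign away from $\supp(c)$ when $L_0=\Delta$, again by proving a boundary weak Harnack inequality.

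Our aim is to show that none of these tools is needed. We work under the following hypothesis, in which $\mu_1>0$.
\begin{itemize}
\item[(H)] $c$ vanishes a.e.\ outside a finite union of Lipschitz domains $\omega\subset\Omega$, in each of which $M\ge\mu_1I$ a.e.
\end{itemize}
By compactness, (H) holds if $M\ge\mu_1I$ near each point of $\supp(c)$. This is the form in which the condition ``$M\ge\mu_1I$ on $\supp(c)$'' is used in the proof in \cite{S2}, and in which it is stated in \cite{CFJ}. The inequality on $\supp(c)$ alone also gives (H) if $M$ is continuous in $\overline\Omega$ (after halving $\mu_1$), or if $\supp(c)$ is the closure of a Lipschitz domain.

\begin{theo}
Suppose that \eqref{main} has a solution $u_0$ for $\lambda=0$.
\begin{enumerate}
\item Let $M$ or $-M$ satisfy {\rm(H)}. Then \eqref{main} with $\lambda=1$ has at least two solutions whenever $0\lneqq c\le\delta_0$. Here $\delta_0>0$ depends only on $\theta$, $d$, and upper bounds for $|b|$, $|M|$, $|h|$, $|u_0|$.

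\item (first diagram) Let $M$ satisfy {\rm(H)}, $u_0\ge0$, $cu_0\not\equiv0$. There is $\bar\lambda\in(0,\infty)$ such that \eqref{main} has a least nonnegative solution $u_\lambda$ for $0<\lambda\le\bar\lambda$, a second solution $\tilde u_\lambda\gg u_\lambda$ for $0<\lambda<\bar\lambda$, and no nonnegative solution for $\lambda>\bar\lambda$. These solutions lie on one continuum issuing from $(0,u_0)$. If $M\ge0$ in $\Omega$, the nonnegative solution for $\lambda=\bar\lambda$ is unique.

\item (third diagram) Let $M\le-\mu_1I$ in $\Omega$, $u_0\ge0$, $cu_0\not\equiv0$. For each $\lambda>0$ there is exactly one nonnegative solution $u_\lambda$, which is continuous in $\lambda$. There is also a second solution $\tilde u_\lambda\ll u_\lambda$.
\end{enumerate}
In cases 2 and 3 we have $u_0\ll u_\lambda\ll u_{\lambda'}$ for $0<\lambda<\lambda'$. As $\lambda\to0^+$, $u_\lambda\to u_0$ in $X$, while $\max\tilde u_\lambda\to+\infty$ in case 2 and $\min\tilde u_\lambda\to-\infty$ in case 3. For $\lambda\le0$ there is exactly one solution, and it is continuous in $\lambda$.
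\end{theo}

This is Theorem 1 of \cite{S2} with three points made explicit: the reading (H) of the sign condition, the dependence of $\delta_0$ on $\|u_0\|_\infty$, and the condition $cu_0\not\equiv0$. The last one is also assumed in \cite{CJ}, \cite{NS}, and is automatic if $h\gneqq0$. We show at the end of the note that on each of these points the wording of \cite{S2}, taken literally, is false.

For the proof we subtract $u_0$. Set
$$
Q(\xi)=\langle M(x)\xi,\xi\rangle,\qquad Lw=L_0w+2\langle M\nabla u_0,\nabla w\rangle,\qquad N[w]=-Lw-Q(\nabla w).
$$
The coefficients of $L$ are bounded, and $u=u_0+w$ solves \eqref{main} if and only if
\be\label{red}
N[w]=\lambda c\,(w+u_0).
\ee
The theorem will follow from three propositions.

\begin{prop}\label{p1} (bound on the source) Let $B\subset\Omega$ be a ball in which $M\ge\mu_1I$ and $c\not\equiv0$. If $\kappa$ is large enough, no $w\in W^{2,p}(B)$ satisfies $N[w]\ge\kappa c$ in $B$.
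\end{prop}

\begin{prop}\label{p2} (upper bound) Assume {\rm(H)}. For each $K\ge1$ there is $C$ such that $s+\max w\le C$ whenever $w\in X\cap W^{2,p}(\Omega)$ and
$$
N[w]=\lambda c\,(w+u_0+s),\qquad w\ge-K,\qquad K^{-1}\le\lambda\le K,\qquad s\in[0,\infty).
$$
\end{prop}

\begin{prop}\label{p3} (two solutions) Assume {\rm(H)} and fix $\Lambda>0$, $m\ge0$. Suppose that $w\ge-m$ for all solutions $(\tau,w)\in[0,\infty)\times X$ of
\be\label{path}
N[w]=\min(\tau,\Lambda)\,c\,\big(\max(w,-m)+u_0+(\tau-\Lambda)^+\big).
\ee
Then the connected component $\cC$ of $(0,0)$ in the set of these solutions is unbounded. Further, let $0<\lambda\le\Lambda$, and let $\cS\ni(0,0)$ be an open and closed subset of $\cC_\lambda=\cC\cap\{\tau\le\lambda\}$ on which $\max w$ is bounded. Then \eqref{red} has solutions $w_1,w_2$ with $(\lambda,w_1)\in\cS$ and $(\lambda,w_2)\in\cC\setminus\cS$.
\end{prop}

The main point is Proposition \ref{p2}. A solution of large height $t$ has bounded oscillation on interior balls of radius $t^{-2/3}$. A chain of $O(t^{2/3})$ such balls leads from a point where the solution is bounded almost up to its maximum point. Along the chain the solution gains only $O(t^{2/3})$, and a barrier shows that it cannot make up the rest in the remaining distance. Boundary points need no separate treatment.

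Several ingredients are borrowed. The localization of the maximum, and the use of two exponentials of the solution linked by the two half-Harnack inequalities, come from \cite{S2}. Harnack chains with radius adapted to a large zero order coefficient were used by Sirakov and Souplet \cite{SS}. The extra source $sc$ appears in \cite{CJ}, and Rabinowitz's continuum was applied to this problem in \cite{ACJT}. Trapping a continuum below a strict supersolution is a known device (see \cite{G}). So are the convexity arguments for uniqueness in cases 2 and 3, which go back to \cite{CR} and to Krasnosel'skii's sweeping method.
\bigskip

\noindent{\it Standard facts}. The map $(-L)^{-1}:L^p(\Omega)\to X$ is well defined and compact \cite[Theorem 9.15, Lemma 9.17]{GT}. The difference
$$
N[w]-N[v]=-L(w-v)-\langle M\nabla(w+v),\nabla(w-v)\rangle
$$
is a linear operator with bounded coefficients applied to $w-v$. Hence the Aleksandrov estimate, the strong maximum principle and Hopf's lemma \cite[Chapters 3 and 9]{GT} give the first two facts below.

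\begin{itemize}
\item[(F1)] Let $v,w\in W^{2,p}(\Omega)$. If $N[v]\le N[w]$ in an open set $G\subset\Omega$ and $v\le w$ on $\partial G$, then $v\le w$ in $G$. If $G=\Omega$ and $v,w\in X$, then $v=w$ or $v\ll w$.

\item[(F2)] For each $R$ there is $\lambda_R>0$ such that $v\le w$ whenever $\lambda\le\lambda_R$ and $v,w$ are a subsolution and a supersolution of \eqref{red} with $X$-norms at most $R$. Indeed, $\max(v-w)\le C_R\lambda^+\max(v-w)$.

\item[(F3)] (\cite[Theorems 9.22 and 9.20]{GT}) Let $0<v\in W^{2,p}(B_{4R})$, $B_{4R}\subset\Omega$, and $q>0$. Then
\begin{align*}
-Lv\ge V(x)v\quad&\Longrightarrow\quad R^{-n}\int_{B_{2R}}v^\varepsilon\le C\inf_{B_{2R}}v^\varepsilon,\\
-Lv\le V(x)v\quad&\Longrightarrow\quad \sup_{B_R}v^q\le C_q\,R^{-n}\int_{B_{2R}}v^q .
\end{align*}
The positive constants $\varepsilon,C,C_q$ depend only on $n,\theta,\Theta,d$, on bounds for the coefficients of $L$ and for $R^2|V|$, and (the last one) on $q$.

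\item[(F4)] (\cite{AC}; see also \cite[Theorem 1.1]{N}) A subset of $X\cap W^{2,p}(\Omega)$ on which $\|w\|_\infty+\|N[w]\|_\infty$ is bounded is relatively compact in $X$.

\item[(F5)] Let $T:[0,\infty)\times X\to X$ be completely continuous, and let $w=0$ be the unique solution of $w=\sigma T(0,w)$ for each $\sigma\in[0,1]$. Then the component of $(0,0)$ in $\{(\tau,w):w=T(\tau,w)\}$ is unbounded. This is \cite[Theorem 3.2]{R}, applied from $\tau=-1$ after setting $T(\tau,w)=(1+\tau)T(0,w)$ for $\tau<0$.
\end{itemize}

Finally, $-Le^{\gamma w}=\gamma e^{\gamma w}\big(N[w]+\langle(M-\gamma A)\nabla w,\nabla w\rangle\big)$ for each $\gamma$. With $\alpha=\mu_1/\Theta$ and $\beta=\mu/\theta$ this gives
\be\label{exp}
-Le^{\alpha w}\ge\alpha N[w]\,e^{\alpha w},\qquad -Le^{\beta w}\le\beta N[w]\,e^{\beta w}\qquad\mbox{where }M\ge\mu_1I.
\ee
\smallskip

\noindent{\it Proof of Proposition \ref{p1}}. Take a ball $B'\Subset B$ in which $c\not\equiv0$, and solve $-L\zeta=c\chi_{B'}$ in $B$, $\zeta=0$ on $\partial B$. Then $\inf_{B'}\zeta>0$ by the strong maximum principle. If $N[w]\ge\kappa c$ with $\kappa>0$, the positive function $v=e^{\alpha w}$ satisfies $-Lv\ge\alpha\kappa cv$, by \eqref{exp}. Hence $v\ge\alpha\kappa(\inf_{B'}v)\,\zeta$ in $B$. Taking the infimum over $B'$ gives $\alpha\kappa\inf_{B'}\zeta\le1$.\fin

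\noindent{\it Proof of Proposition \ref{p2}}. A bounded Lipschitz domain is a finite union of domains which are star-shaped with respect to a ball \cite[Section 1.1.9]{Ma}. So we may assume that each $\omega$ in (H) has this property, and we discard those in which $c=0$ a.e. Below, $C$ denotes constants independent of $w,\lambda,s$.

{\it Step 1: $w$ is bounded at some point}. In each $\omega$ fix a ball $B\Subset\omega$ in which $c\not\equiv0$. By Proposition \ref{p1}, $\lambda(w+u_0+s)\le C$ at some point $y\in B$. Since $w\ge-K$ and $s\ge0$, we get
$$
s\le C,\qquad w(y)\le C.
$$
Suppose now that $t=\max w$ is large, and put $r=t^{-2/3}$. Then $|N[w]|\le Ct$. Outside the sets $\overline\omega$ we have $N[w]=0$, so by (F1) the value $t$ is attained at a point $x_0$ of one of them. We choose the origin so that this $\omega$ is star-shaped with respect to a ball $B_{4\rho}(0)$, and set
$$
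\omega_r=(1-r)\,\overline\omega,\qquad z=(1-r)x_0 .
$$
The set $\omega_r$ is star-shaped about $0$, and contains $z$ and (for large $t$) the ball $B$. Also $B_{4\rho r}(x)\subset\omega$ for all $x\in\omega_r$.

{\it Step 2: $w\le Ct^{2/3}$ near $z$}. Consider balls centered at a point of $\omega_r$, with $R=\rho r$. Since $R^2|N[w]|\le C$, we can apply (F3) to both inequalities in \eqref{exp}. Taking $q=\varepsilon\alpha/\beta$ we find
$$
\sup_{B_R}e^{\varepsilon\alpha w}\le CR^{-n}\int_{B_{2R}}e^{\varepsilon\alpha w}\le C\inf_{B_R}e^{\varepsilon\alpha w}.
$$
Thus the oscillation of $w$ in $B_R$ is at most $C$. The segments $[y,0]$ and $[0,z]$ lie in $\omega_r$, and are covered by a chain of at most $C/r$ such balls. For large $t$ we conclude that
\be\label{chain}
w\le w(y)+C/r\le Ct^{2/3}\le t-1\qquad\mbox{in }\overline{B_{\rho r}(z)} .
\ee

{\it Step 3: the barrier}. Let $\eta(\xi)=e^{-k|\xi|^2}-e^{-4kd^2}$, with $k=n\Theta/(\theta\rho^2)$. For $\rho\le|\xi|\le2d$ and all $x$ we have $0\le\eta\le1$ and
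$$
a_{ij}(x)\partial_{ij}\eta(\xi)\ge e^{-k|\xi|^2}(4k^2\theta\rho^2-2kn\Theta)\ge\sigma,
$$
where $\sigma=2kn\Theta e^{-4kd^2}$. Set
$$
G=\Omega\cap\{\rho r<|x-z|<2dr\},\qquad \psi(x)=t-\delta\,\eta\Big(\frac{x-z}{r}\Big).
$$
If $\delta\in(0,1)$ is fixed small enough, then for large $t$
$$
N[\psi]\ge(\sigma\delta-C\delta r-C\delta^2)\,r^{-2}\ge\tfrac12\sigma\delta\,t^{4/3}\ge N[w]\qquad\mbox{in }G.
$$
On the outer sphere $\psi=t\ge w$. On the rest of $\partial G$ we have $\psi\ge t-1\ge w$, by \eqref{chain} and the boundary condition. So $w\le\psi$ in $G$ by (F1). But $x_0\in G$, by \eqref{chain} and $|x_0-z|\le dr$. Hence $t=w(x_0)\le\psi(x_0)<t$, a contradiction.\fin

\noindent{\it Proof of Proposition \ref{p3}}. Let $f_\tau(w)$ be the right-hand side of \eqref{path}, and put $T(\tau,w)=(-L)^{-1}\big(f_\tau(w)+Q(\nabla w)\big)$. The equation $-Lw=\sigma Q(\nabla w)$ has only the zero solution, by the maximum principle. So $\cC$ is unbounded, by (F5).

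By Proposition \ref{p2} with $s=(\tau-\Lambda)^+$, and by (F4), the set $\cC\cap\{\tau\ge\lambda\}$ is bounded. Hence $\cC_\lambda$ is unbounded, and by (F4) so is $\max w$ on $\cC_\lambda$. Thus $\cS$ and $\cC_\lambda\setminus\cS$ are both nonempty, and both are closed in $\cC$. If one of them had no point with $\tau=\lambda$, it would also be open in $\cC$. This is impossible, since $\cC$ is connected. Finally, \eqref{path} coincides with \eqref{red} when $\tau=\lambda$ and $w\ge-m$.\fin

\noindent{\it Proof of the theorem}. In each case we only have to choose $m$ and $\cS$ in Proposition \ref{p3} to obtain two solutions. We may assume $\Omega\subset\{0<x_1<d\}$. Note that \eqref{main} keeps its form when $(u,M,h)$ is replaced by $(-u,-M,-h)$.
\medskip

{\it Case 1}. We may assume that $M$ satisfies (H). Suppose we have $\varepsilon>0$ and $\psi\in W^{2,p}(\Omega)$ with
\be\label{small}
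0\le\psi\le\tfrac12,\qquad -L\psi\ge\varepsilon+\mu|\nabla\psi|^2 ,
\ee
so that $N[\psi]\ge\varepsilon$ and $N[-\psi]\le-\varepsilon$. Take $\delta_0=\varepsilon/(1+\|u_0\|_\infty)$ and $\lambda=\Lambda=m=1$. Each solution of \eqref{path} has $N[w]\ge-\varepsilon$, hence $w\ge-\psi\ge-m$. If also $\tau\le1$ and $w\le1$, then $N[w]\le\varepsilon$, hence $w\le\psi\le1/2$. So $\cS=\cC_1\cap\{\max w\le1\}$ is open and closed in $\cC_1$, and there are two solutions.

It remains to obtain \eqref{small} with constants which depend only on the listed quantities. Put $F=g+\gamma x_1$, where $g=e^{k(u_0+\|u_0\|_\infty)}$, $\gamma>0$, and $k>0$ solves $\theta k^2-\mu k=1+4\mu^2/\theta$. The equation for $u_0$ and Young's inequality give
\begin{align*}
LF+\tfrac\theta2|\nabla F|^2&\ge(\theta k^2-\mu k)g|\nabla u_0|^2-2\mu|\nabla u_0||\nabla F|+\tfrac\theta2|\nabla F|^2-C(1+\gamma)\\
&\ge|\nabla u_0|^2+\tfrac\theta4|\nabla F|^2-C(1+\gamma).
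\end{align*}
Since $\gamma\le|\nabla F|+C|\nabla u_0|$, we can fix $\gamma$ so large that the last expression is at least $1$. Then $1\le e^F\le C_0$ and $Le^F\ge e^F(1+\frac\theta2|\nabla F|^2)$. So $\psi=\varepsilon(C_0-e^F)$ satisfies \eqref{small} when $2\varepsilon C_0=\min(1,\theta/\mu)$.
\medskip

{\it Case 2}. For $\lambda\ge0$, a solution $u=u_0+w$ is nonnegative if and only if $w\ge0$, by (F1) and $N[w]=\lambda cu$. If $0\le w\le z$ solve \eqref{red} with parameters $0\le\tau\le\tau'$, then $N[z]-N[w]\ge(\tau'-\tau)cu_0$. By (F1),
\be\label{strict}
w\ll z\qquad\mbox{unless }(\tau,w)=(\tau',z).
\ee

Let $\bar\lambda$ be the supremum of those $\lambda\ge0$ for which \eqref{red} has a solution $w\ge0$. By (H) and $cu_0\not\equiv0$, there is a ball $B\Subset\{u_0>0\}$ as in Proposition \ref{p1}. In it $N[w]\ge\lambda(\inf_Bu_0)\,c$, so $\bar\lambda<\infty$. Take $m=0$ and $\Lambda=\bar\lambda+1$. The solutions of \eqref{path} have $N[w]\ge0$, so $w\ge0$ and Proposition \ref{p3} applies. The connected set $\cC$ has no point with $\bar\lambda<\tau\le\Lambda$, so it lies in $\{\tau\le\bar\lambda\}$. Its only point with $\tau=0$ is $(0,0)$, so $\bar\lambda>0$.

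For $0<\lambda\le\bar\lambda$, let $Z_\lambda$ be the set of nonnegative solutions of \eqref{red} with parameter in $[\lambda,\bar\lambda]$. By Proposition \ref{p2} and (F4) it is compact and nonempty, also for $\lambda=\bar\lambda$. For $0<\ell<\lambda$ the set
$$
\cS=\{(\tau,w)\in\cC_\ell\::\:w\le z\mbox{ for all }z\in Z_\lambda\}
$$
is closed. It is open in $\cC_\ell$, by \eqref{strict} and the compactness of $Z_\lambda$. So $\cC$ has two points with $\tau=\ell$, one of them in $\cS$. Letting $\ell\uparrow\lambda$ and using (F4), we find $(\lambda,w_\lambda)\in\cC$ such that $w_\lambda\le z$ for all $z\in Z_\lambda$. Then $u_\lambda=u_0+w_\lambda$ is the least nonnegative solution. For $\ell<\bar\lambda$, one of the two points just found differs from $(\ell,w_\ell)$, and gives $\tilde u_\ell$. All the strict inequalities in the statement follow from \eqref{strict}.

Now let $M\ge0$ in $\Omega$, and suppose there is a second solution $w_{\bar\lambda}+z$ for $\lambda=\bar\lambda$, with $z\gg0$. Setting $L'=L+2\langle M\nabla w_{\bar\lambda},\nabla\,\cdot\,\rangle$, we have
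$$
-L'z=\bar\lambda cz+Q(\nabla z).
$$
Here $Q(\nabla z)\gneqq0$, for otherwise $z$ would be constant in $B$, forcing $cz=0$ there. Suppose $\phi\in X\cap W^{2,p}(\Omega)$ solves $-L'\phi=\bar\lambda c\phi$ and is positive somewhere. For the least $\sigma>0$ with $\sigma z\ge\phi$ we get $-L'(\sigma z-\phi)\gneqq0$. Hence $\sigma z\gg\phi$, contradicting minimality. So the linearization of \eqref{red} at $(\bar\lambda,w_{\bar\lambda})$ is injective, and invertible by the Fredholm alternative. The implicit function theorem then gives solutions $w\gg0$ with $\lambda>\bar\lambda$, which is impossible.
\medskip

{\it Case 3}. After the change of sign we have $M\ge\mu_1I$ in $\Omega$, $u_0\le0$ and $cu_0\not\equiv0$. Fix $\lambda=\Lambda>0$ and take $m=kd$. If $k$ is large, every solution of \eqref{path} satisfies
$$
N[-kx_1]\le Ck-\mu_1k^2\le-\Lambda\|c\|_\infty(kd+\|u_0\|_\infty)\le N[w].
$$
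So $w\ge-kx_1\ge-m$ by (F1), which is the required lower bound.

The set $\cS=\cC_\lambda\cap\{w\le0\}$ is closed, and we check that it is open in $\cC_\lambda$. At its points with $\tau>0$ we have $N[w]\le\tau cu_0\lneqq0$, so $w\ll0$. Near $(0,0)$ all solutions are nonpositive by (F2), since $0$ is a supersolution. Proposition \ref{p3} now gives a solution $w_\lambda\ll0$ and a second solution.

Let $w\le0$ be any solution of \eqref{red}, so that $w\ll0$, and let $z$ be any supersolution. Take the least $\sigma\ge1$ with $\sigma w\le z$. Since $Q\ge0$,
$$
N[\sigma w]\le\sigma N[w]\le N[z]+(\sigma-1)\lambda cu_0 .
$$
If $\sigma>1$, then $\sigma w\ll z$ by (F1), contradicting minimality. So $\sigma=1$, and $w=z$ or $w\ll z$.

It follows that $w_\lambda$ is the only nonpositive solution of \eqref{red}, and that all other solutions are $\gg w_\lambda$. If $u=u_0+w\le0$ solves \eqref{main}, then $N[w]\le0$, so $w\le0$ and $w=w_\lambda$. For $\lambda'>\lambda$ the function $w_\lambda$ is a supersolution but not a solution, so $w_{\lambda'}\ll w_\lambda$. Continuity in $\lambda$ follows from uniqueness and (F4). Changing the sign back gives the assertions of case 3.
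\medskip

{\it Small and negative $\lambda$}. We keep the variables used in cases 2 and 3. By monotonicity $w_\lambda$ is uniformly bounded as $\lambda\to0^+$, so $w_\lambda\to0$ in $X$, by (F4) and (F1). The second solution lies above $w_\lambda$. If its maximum stayed bounded along a sequence $\lambda\to0^+$, it would eventually equal $w_\lambda$, by (F4) and (F2).

For $\lambda\le0$ uniqueness follows from (F2). Applying (F1) in the sets $\{\pm w>\|u_0\|_\infty\}$ shows that $|w|\le\|u_0\|_\infty$. So by (F4) the unbounded component given by (F5), with $\tau=-\lambda$, covers all $\lambda\le0$. Continuity again follows from uniqueness and (F4).\fin

\noindent{\it On the hypotheses}. We end with the three examples announced after the theorem. They play no part in its proof.
\medskip

1. If $cu_0\equiv0$, then $u_0$ solves \eqref{main} for all $\lambda$, and neither diagram applies (compare \cite{CJ}). This happens if we choose $0\lneqq u_0\in C_c^\infty(\Omega\setminus\supp(c))$ and define $h$ by the equation.
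\medskip

2. Bounds on the coefficients alone do not determine $\delta_0$. Let $(\lambda_1,\varphi)$ be the first Dirichlet eigenpair of $-\Delta$. Take $L_0=\Delta$, $M=I$, $\lambda=1$, $c=\delta\in(0,\lambda_1)$, and $h=\lambda_1-\eta$ with $0<\eta<\lambda_1/2$. Then $u_0=\log(1+z)$, where $z\in X$ solves $-\Delta z=h(1+z)$. Any solution $u$ is nonnegative because $\delta<\lambda_1$, so $-\Delta u\ge\lambda_1/2$. Multiplying the equation by $\varphi^2$ gives
$$
\int(\delta u+h)\varphi^2=\int\big(2\varphi\nabla\varphi\cdot\nabla u-\varphi^2|\nabla u|^2\big)\le\int|\nabla\varphi|^2=\lambda_1\int\varphi^2 .
$$
Hence there is no solution unless $\delta\le C(\Omega)\eta$, and $\eta$ may be arbitrarily small.
\medskip

3. For measurable $M$, the inequality $M\ge\mu_1I$ on $\supp(c)$ alone does not imply multiplicity. Let $\Omega$ be the disc inscribed in $(0,1)^2$, and $L_0=\Delta$. Let $U$ be the union of the open intervals of length $\ell_j=2^{-3j/2}$ centered at the points $i2^{-j}$, for $0\le i\le2^j$ and $j\ge j_0$, where $j_0$ is so large that $|U|<1/8$. Let $E$ be the set of $a\in[0,1]$ such that $|U\cap J|\le|J|/4$ for all open intervals $J\ni a$. It is closed and disjoint from $U$, and $|E|\ge1-8|U|>0$ by the maximal inequality. Put
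$$
c=\chi_E(x_1),\qquad M=\nu(x_1)I,\quad \nu=1-2\chi_U,\qquad h=\varepsilon c .
$$
Then $M=I$ on $\supp(c)$. For small $\varepsilon\in(0,1)$ the implicit function theorem gives $u_0$, and $u_0>0$ in $\Omega$. We claim that all solutions with $0<\lambda\le1$ are uniformly bounded. By (F4) and (F2) there is then at most one solution for small $\lambda>0$, so the conclusions of cases 1 and 2 both fail.

Let $t=\max u$. In a strip $|x_1-a|<\ell_j/2$ with $a=i2^{-j}$, the function $e^{-u}$ is harmonic, so it dominates $e^{-\pi x_2/\ell_j}\cos(\pi(x_1-a)/\ell_j)$. Thus $u\le\pi/\ell_j$ on the lines $x_1=i2^{-j}$. Also $-\Delta e^{u-t}\le t+1$ in $\Omega$, and comparison with a parabola between consecutive lines gives
$$
1\le e^{\pi/\ell_j-t}+(t+1)4^{-j}/8 .
$$
For large $t$ this fails when $4^{j-1}<t+1\le4^j$, since then $1/\ell_j\le(4t+4)^{3/4}$.

Next let $-t=\min u<0$. By the maximum principle this value is attained at a point with $x_1=a\in E$. Put $k=\sqrt{2t}$ and $\vartheta(x_1)=k\int_a^{x_1}(\nu-\frac12)$. The definition of $E$ gives $(x_1-a)\vartheta\ge0$. Let $J$ be the maximal interval around $a$ in which $|\vartheta|<\pi/2$. In $\Omega\cap\{x_1\in J\}$ the function $\psi=-kx_2-k\int_a^{x_1}\tan\vartheta$ is nonpositive. It tends to $-\infty$ at the ends of $J$, because $\vartheta$ is Lipschitz. Moreover
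$$
-\Delta\psi-\nu|\nabla\psi|^2=-\frac{k^2}{2\cos^2\vartheta}\le-t\le-\Delta u-\nu|\nabla u|^2 .
$$
By comparison $u\ge\psi$. At the minimum point this gives $t\le k$, that is, $t\le2$. The claim is proved.

In this example $M$ changes sign. We do not know whether (H) can be replaced by the inequality on an arbitrary $\supp(c)$ under the further assumption that $M\ge0$ in $\Omega$. The argument of \cite{S2} does not reach that case either.

\end{document}
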